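\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\vrc}[2]{\mathrm{VR}_{\le}(#1;#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\PH}{PH}

\title{On Homotopy Types of Vietoris--Rips Complexes\\ of Metric Graphs at All Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
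\maketitle

\begin{abstract}
We describe the Vietoris--Rips complexes of an arbitrary finite metric graph.
At every scale, the complex is homotopy equivalent to an explicit finite complex.
In each fixed homological degree the barcode is finite, it can be computed exactly in polynomial time, and its endpoints are lengths of closed geodesics divided by bounded integers.
At all but countably many scales, the homotopy type is shared by every metric space that is Gromov--Hausdorff close enough to the graph.
These results come from a combinatorial model for the Vietoris--Rips filtration of any space assembled from convex pieces, with no bound on the size of the overlaps.
For a compact nonpositively curved space, the model is a deformation of the bar construction of the fundamental group.
As an application, we find the first homotopy types that follow the torus in the Vietoris--Rips filtration of the standard flat torus.
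\end{abstract}

\section{Introduction}

A network whose links have lengths, such as a road map, is a metric space of a simple kind: a \emph{metric graph}.
Persistent homology probes a metric graph $G$ through the Vietoris--Rips complexes $\vr{G}{r}$, whose simplices are the finite sets of diameter less than $r$.
We aim to describe these complexes for every finite metric graph, at every scale and in every degree.

At small scales the complex recovers the graph, and so does the complex of any nearby metric space.
This is Majhi's version~\cite{Majhi} of the theorems of Hausmann~\cite{Hausmann} and Latschev~\cite{Latschev} for manifolds.
The barcode in degree one is given by a shortest system of loops~\cite{Gasparovic,Virk}.
For a single cycle, Adamaszek and Adams~\cite{AA} found the homotopy types $S^1,S^3,S^5,\ldots$ as the scale grows.
Adamaszek et al.~\cite{Gluings} treated the graphs obtained by gluing trees and cycles along short paths; see~\cite{CJST} for further gluing criteria.
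They set the persistent homology of more general metric graphs as their long-term goal, and noted that long gluing paths, self-gluings, the cube and circular ladders lie outside their method.
To our knowledge, it was not known whether $\vr{G}{r}$ always has the homotopy type of a finite complex.

We prove the following for every finite connected metric graph $G$.
Call $a$ an \emph{antipodal scale} if two points at distance $a$ lie opposite each other on a closed geodesic of length $2a$.
There are finitely many such scales.
\begin{itemize}
\item For every $r>0$, the complex $\vr{G}{r}$ is homotopy equivalent to an explicit finite simplicial complex (Theorem~\ref{thm:finite}).
\item For fixed $k$, the barcode in degree $k$ is finite and exactly computable in polynomial time.
Each nonzero endpoint is $\ell/N$, where $\ell$ is the length of a closed geodesic and $N\le 2k+4$ (Theorem~\ref{thm:barcode}).
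As $k$ grows, the bars lie within $O(1/k)$ of the antipodal scales (Theorem~\ref{thm:finite}).
\item Outside a set of scales that accumulates only at antipodal scales, $\vr{X}{r}\simeq\vr{G}{r}$ for every metric space $X$ close enough to $G$ (Theorem~\ref{thm:latschev}).
So Latschev's theorem holds for graphs at large scales too.
\end{itemize}

The results of~\cite{Gluings} split the complex of a gluing into the complexes of its pieces.
We take a different route.
On a graph, and on many other glued spaces, the distance is a minimum of convex functions, one for each way of traveling between two pieces.
We record a choice of route for each pair of vertices of a simplex.
Making these choices does not change the homotopy type.
Once they are made, the positions of the vertices range over a convex set and can be forgotten.
What remains is a combinatorial model for the whole filtration (Theorem~\ref{thm:model}).

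The model also applies to all finite Euclidean polyhedra and all compact nonpositively curved spaces.
For the standard flat torus $\T^2$ it gives
\[
\vr{\T^2}{r}\simeq S^3\vee S^3\vee S^3\vee S^4\vee S^4\qquad\text{for }\tfrac13<r\le\tfrac25
\]
(Theorem~\ref{thm:torus}).
The homotopy types for flat tori are an open problem, and according to~\cite{Torus} only the small-scale case was known.

The closest general work is that of M\'emoli and Wang~\cite{MW}, which continues Katz's study of the diameter functional~\cite{Katz}.
Using spaces of ordered configurations, they show that the filtration of a compact space can change only at stationary values of the diameter.
They deduce that closed real-analytic Riemannian manifolds have finite barcodes in each degree.
Their criterion locates possible transitions but does not identify homotopy types.
Quotients by group actions were treated at small scales in~\cite{AHP}.
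The contraction in our Lemma~\ref{lem:forget} is a form of Hausmann's crushing argument~\cite{Hausmann}.

\para{Outline.}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:main} constructs the model, applies it to gluings and quotients, and proves the three theorems on metric graphs.
Section~\ref{sec:families} treats graphs with integer edge lengths and complete bipartite graphs, and Section~\ref{sec:tori} treats tori.
Section~\ref{sec:discussion} lists what remains open.

\section{Background}\label{sec:background}

\para{Simplicial complexes and simplicial sets.}
We identify both kinds of object with their geometric realizations.
For a simplicial complex $K$, let $S(K)$ be the simplicial set of all finite sequences of vertices that span a simplex, with repetitions allowed.
The natural map $S(K)\to K$ is a homotopy equivalence.
A map of simplicial sets with the right lifting property for all inclusions $\partial\Delta^n\to\Delta^n$ is a homotopy equivalence.
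By Whitehead's theorem, a nonempty complex is contractible if the inclusion of each finite subcomplex is null-homotopic.
In a flag complex, a vertex $x$ is \emph{dominated} by $x'\neq x$ if $x'$ is adjacent to $x$ and to all other neighbors of $x$.
Deleting a dominated vertex preserves the homotopy type.

\para{Fiber and nerve lemmas.}
We use two forms of Quillen's Theorem~A.
A map of simplicial sets $Y\to B$ is a homotopy equivalence if $Y\times_B\Delta^n$ is contractible for every simplex $\Delta^n\to B$~\cite[Lemma~1.4.A]{Waldhausen}.
A map of simplicial complexes is a homotopy equivalence if the preimage of every closed simplex is contractible~\cite[Theorem~10.5]{Bjorner}.
A complex covered by finitely many subcomplexes, all of whose nonempty intersections are contractible, is homotopy equivalent to the nerve of the cover~\cite[Theorem~10.6]{Bjorner}.

\para{Vietoris--Rips complexes.}
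Let $M$ be a set and $d\colon M\times M\to[0,\infty)$ a symmetric function that vanishes on the diagonal.
Usually $d$ is a metric.
For $r>0$, the simplices of $\vr{M}{r}$ are the finite subsets on which $d<r$.
We write $\vrc{M}{r}$ for the version with $d\le r$.
For the circle of length one and $l\ge0$, \cite[Theorem~7.4]{AA} gives
\begin{equation}\label{eq:circle}
\vr{S^1}{r}\simeq S^{2l+1}\qquad\text{for }\tfrac{l}{2l+1}<r\le\tfrac{l+1}{2l+3}.
\end{equation}

\para{Persistent homology.}
Fix a prime field, and let $\PH_k(M)$ be the persistence module $r\mapsto H_k(\vr{M}{r})$.
For a compact metric space, the maps between distinct scales have finite rank.
The bottleneck distance between the barcodes of two compact spaces is at most twice their Gromov--Hausdorff distance $\dgh$.
For both facts see~\cite[Section~5]{CdSO}.

\para{Gluings of metric spaces.}
If $A$ is a common closed subspace of $X$ and $Y$, the metric on $X\cup_AY$ extends those of $X$ and $Y$ by $d(x,y)=\inf_{z\in A}\bigl(d(x,z)+d(z,y)\bigr)$.

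\para{Metric graphs.}
Our metric graphs are finite and connected, may have loops and multiple edges, and carry the shortest path metric on all of their points.
Throughout, $G$ has $m\ge1$ edges and total length $L$.
A \emph{closed geodesic} is a closed edge path that never backtracks; it need not be simple.
The group $\pi_1(G)$ acts on the universal covering tree.
The translation length $\ell(\gamma)$ of an element $\gamma\neq1$ is the length of the closed geodesic in its free homotopy class.
We write $\cA$ for the set of antipodal scales of $G$.
It is finite because only finitely many closed geodesics have length at most twice the diameter of $G$.

\section{Homotopy equivalences for spaces built from convex pieces}\label{sec:main}

\subsection{Homotopy lemmas for convex atlases}

We begin with a standard fact.

\begin{lemma}\label{lem:dense}
Suppose that $M$ is a topological space, $d$ is continuous, and $D\subseteq M$ is dense.
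Then $\vr{D}{r}\hookrightarrow\vr{M}{r}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $F$ be a finite subcomplex of $\vr{M}{r}$.
For each vertex $x$ of $F$ choose $\varphi(x)\in D$, with $\varphi(x)=x$ if $x\in D$.
If each $\varphi(x)$ is close enough to $x$, then $\sigma\cup\varphi(\sigma)$ is a simplex for all $\sigma\in F$.
The linear homotopy moves $F$ into $\vr{D}{r}$ and fixes $F\cap\vr{D}{r}$.
Hence all relative homotopy groups vanish.
\end{proof}

A \emph{chart} is a metric space $C$ with a chosen continuous path $[x,y]_t$, $0\le t\le 1$, from $x$ to $y$ for each pair of points.
In our examples these paths are line segments or CAT(0) geodesics.
A subset of $C\times C'$ is \emph{convex} if, whenever it contains $(x,x')$ and $(y,y')$, it contains $([x,y]_t,[x',y']_t)$ for all $t$.

\begin{definition}\label{def:atlas}
An \emph{atlas} on $(M,d)$ consists of charts $C_v$, maps $p_v\colon C_v\to M$ whose images cover $M$, and, for each ordered pair $(v,w)$, an indexed family $F_{vw}$ of continuous functions on $C_v\times C_w$ such that
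\[
d(p_vx,p_wy)=\inf_{f\in F_{vw}}f(x,y).
\]
We require $F_{vv}$ to have a distinguished member $1_v$, equal to the metric of $C_v$.
The atlas is \emph{convex at scale $r$} if all the sets $\{f<r\}$ are convex.
It is \emph{convex} if this holds for all $r$, and \emph{finite} if it has finitely many charts and functions.
\end{definition}

\begin{definition}\label{def:model}
An atlas determines a simplicial set $\cN$.
An $n$-simplex $\sigma$ consists of chart indices $v_0,\ldots,v_n$ and members $f_{ij}\in F_{v_iv_j}$ for $i<j$.
Put $f_{ii}=1_{v_i}$.
A weakly increasing map $\theta\colon\{0,\ldots,n'\}\to\{0,\ldots,n\}$ sends $\sigma$ to the simplex with data $v_{\theta(i)}$ and $f_{\theta(i)\theta(j)}$.
The \emph{width} of $\sigma$ is
\[
\lambda(\sigma)=\inf_{x_i\in C_{v_i}}\ \max_{i\le j}f_{ij}(x_i,x_j).
\]
The simplices of width less than $r$ form a simplicial subset $\cN(r)$.
\end{definition}

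To compare $\cN(r)$ with $\vr{M}{r}$, let $Y(r)$ be the simplicial set whose $n$-simplices are the pairs $(\sigma,x)$ with $\sigma\in\cN_n$, $x_i\in C_{v_i}$, and $f_{ij}(x_i,x_j)<r$ for all $i<j$.
There are maps
\[
S(\vr{M}{r})\xleftarrow{\ \pi\ }Y(r)\xrightarrow{\ q\ }\cN(r),\qquad
\pi(\sigma,x)=(p_{v_0}x_0,\ldots,p_{v_n}x_n),\quad q(\sigma,x)=\sigma,
\]
and they commute with the inclusions between scales.

\begin{lemma}\label{lem:choose}
For any atlas, $\pi$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
We check the lifting property for $\partial\Delta^n\to\Delta^n$.
For $n=0$ it says that the charts cover $M$.
For $n=1$ it says that $d(p_vx,p_wy)<r$ implies $f(x,y)<r$ for some $f\in F_{vw}$.
For $n\ge2$, a map $\partial\Delta^n\to Y(r)$ specifies all the $v_i$, $x_i$ and $f_{ij}$, and hence an $n$-simplex with that boundary.
This simplex has the required image, because simplices of $S(\vr{M}{r})$ are determined by their vertices.
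\end{proof}

\begin{lemma}\label{lem:forget}
If the atlas is convex at scale $r$, then $q$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Fix an $n$-simplex $\sigma$ of $\cN(r)$, and let $P$ be the pullback of $Y(r)$ along $\sigma$.
By the fiber lemma it suffices to show that $P$ is contractible.
The vertices of $P$ are the pairs $(i,y)$ with $0\le i\le n$ and $y\in C_{v_i}$.
A sequence of vertices is a simplex exactly when $i\le j$ and $f_{ij}(y,z)<r$ whenever $(i,y)$ precedes $(j,z)$.

Since $\lambda(\sigma)<r$, there are points $c_i\in C_{v_i}$ with $f_{ij}(c_i,c_j)<r$ for all $i\le j$.
Define $h_t(i,y)=(i,[y,c_i]_t)$.
Let $P_0\subseteq P$ be a finite simplicial subset.
For each edge $((i,y),(j,z))$ of $P_0$, degenerate or not, convexity gives
\[
f_{ij}([y,c_i]_t,[z,c_j]_t)<r\qquad\text{for all }t\in[0,1].
\]
By compactness there is $\eta>0$ such that $f_{ij}([y,c_i]_s,[z,c_j]_t)<r$ for all these edges whenever $|s-t|\le\eta$.
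For such $s$ and $t$, applying $h_s$ to an initial segment of a simplex of $P_0$ and $h_t$ to the remaining vertices produces a simplex of $P$.
This defines a homotopy $P_0\times\Delta^1\to P$ from $h_s$ to $h_t$.
Hence the inclusion $h_0$ is homotopic to $h_1$.
The map $h_1$ factors through $\Delta^n$, by way of $i\mapsto(i,c_i)$, so it is null-homotopic.
\end{proof}

Together the two lemmas prove the following theorem.
Neither of them used the triangle inequality for $d$.

\begin{theorem}\label{thm:model}
If an atlas on $M$ is convex at scale $r$, then $\vr{M}{r}\simeq\cN(r)$.
The equivalence is a zigzag of maps that commute with the inclusions between all such scales.
\end{theorem}

\begin{corollary}\label{cor:finiteatlas}
If $M$ has a finite convex atlas, then $\PH_k(M)$ is the persistent homology of the finite filtered complex formed by the simplices of $\cN$ of dimension at most $k+1$.
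In particular, the number of bars is at most the number of $k$-simplices of $\cN$, and their finite endpoints are widths of simplices.
\end{corollary}

\subsection{Vietoris--Rips complexes of gluings}

Corollary~\ref{cor:finiteatlas} applies to gluings along subspaces of any size or topology.
In this subsection, call an atlas \emph{tame} if it is finite, its charts are compact convex subsets of normed spaces, and its functions are convex in the usual sense.
A tame atlas is convex.

\begin{proposition}\label{prop:gluing}
The following spaces have tame atlases, and hence finite barcodes in each degree.
\begin{enumerate}
\item[(a)] A gluing $X\cup_AY$, if $X$ and $Y$ have tame atlases and $A$ is a union of images of charts common to both.
\item[(b)] An $\ell^p$ product of two spaces with tame atlases, for $1\le p\le\infty$.
\item[(c)] A finite connected piecewise Euclidean simplicial complex with its intrinsic metric.
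\end{enumerate}
\end{proposition}

\begin{proof}
Minimizing a continuous convex function over a compact convex set in some of its variables gives a continuous convex function of the others.

For (a), keep the charts and functions of $X$ and $Y$.
Between a chart $v$ of $X$ and a chart $w$ of $Y$, use the functions $\min_{z\in C_u}\bigl(f(x,z)+f'(z,y)\bigr)$, where $u$ runs over the common charts covering $A$, $f\in F_{vu}$ and $f'\in F_{uw}$.
Do the same in the opposite order.

For (b), use products of charts and the $\ell^p$ norms of pairs of functions.

For (c), there is an $N$ such that the distance between any two points is the infimum of the lengths of broken lines between them with at most $N$ segments, each inside a simplex~\cite[Lemma~I.7.21 and Theorem~I.7.28]{BH}.
Take the closed simplices as charts.
For each sequence of at most $N$ simplices in which consecutive ones meet, take the function giving the least length of a broken line that follows this sequence.
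\end{proof}

\subsection{Vietoris--Rips complexes of quotients}

We next glue a space to itself by a group action.
Let $\Gamma$ act by isometries on a CAT(0) space $X$, or by affine isometries on a normed space $X$.
Give $X/\Gamma$ the pseudometric $\inf_{g}d(x,gy)$.
For a family $g=(g_{ij})_{0\le i<j\le n}$ of elements of $\Gamma$, put $g_{ii}=1$, $g_{ji}=g_{ij}^{-1}$, and
\[
\lambda(g)=\inf_{x_0,\ldots,x_n\in X}\ \max_{i,j}\ d(x_i,g_{ij}x_j).
\]
Let $B_r\Gamma$ be the simplicial set whose $n$-simplices are the families with $\lambda(g)<r$.

\begin{theorem}\label{thm:bar}
For all $r>0$ we have $\vr{X/\Gamma}{r}\simeq B_r\Gamma$, compatibly with the inclusions between scales.
\end{theorem}

\begin{proof}
The functions $d(x,gy)$, $g\in\Gamma$, are convex on $X\times X$~\cite[Proposition~II.2.2]{BH}.
So they form a convex atlas with the single chart $X$, and $\cN(r)=B_r\Gamma$.
\end{proof}

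Call $g$ \emph{flat} if $g_{ij}g_{jk}=g_{ik}$ for all $i,j,k$.
Flat families have width zero, as one sees by taking $x_j=g_{j0}x_0$, and they form the bar construction $B\Gamma$.
Thus the Vietoris--Rips filtration enlarges $B\Gamma$ by admitting approximate cocycles.
The width is a relative of the joint minimal displacement studied in~\cite{BF}.

\begin{corollary}\label{cor:npc}
Suppose that $\Gamma$ acts properly and cocompactly on a proper CAT(0) space $X$.
Then the infimum defining $\lambda(g)$ is attained.
For each $k$, the barcode of $\PH_k(X/\Gamma)$ is finite, and its finite endpoints are widths of simplices of dimension at most $k+1$.
\end{corollary}

\begin{proof}
Replacing $x_i$ by $\gamma_ix_i$ and $g_{ij}$ by $\gamma_ig_{ij}\gamma_j^{-1}$ preserves the distances $d(x_i,g_{ij}x_j)$, and hence preserves $\lambda$.
In this way we can move all $x_i$ into a fixed compact set.
If the distances are less than $R$, then the new $g_{ij}$ lie in a finite set depending only on $R$.
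So $\lambda$ takes finitely many values below $R$ in each dimension.
Applying the same normalization to a minimizing sequence and passing to a subsequence shows that the infimum is attained.

Between consecutive values of $\lambda$ in dimensions at most $k+1$, the $(k+1)$-skeleton of $B_r\Gamma$ does not change.
There the maps of $\PH_k$ are isomorphisms of finite rank, so the homology is finite-dimensional.
Beyond the diameter of $X/\Gamma$ the complex is contractible.
\end{proof}

This covers every compact connected locally CAT(0) length space, and in particular every closed Riemannian manifold of nonpositive curvature, analytic or not.

\subsection{Persistent homology of metric graphs}

For a graph, the width has a closed form.
It is a maximal cycle mean, as in~\cite{Karp}.

\begin{lemma}\label{lem:mean}
Let $\Gamma=\pi_1(G)$ act on the universal covering tree of $G$.
For every family $g=(g_{ij})_{0\le i,j\le n}$ as above,
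\[
\lambda(g)=\max\ \frac{\ell(g_{i_0i_1}g_{i_1i_2}\cdots g_{i_{N-1}i_0})}{N},
\]
where the maximum is over all sequences $i_0,\ldots,i_{N-1}$ with $1\le N\le 2n+2$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(g)$, and let $(x_i)$ attain it.
By the triangle inequality, the product in the numerator moves $x_{i_0}$ by at most $N\lambda$.
This gives one inequality, and we may assume $\lambda>0$.

Call $(i,j)$ \emph{tight} if $d(x_i,g_{ij}x_j)=\lambda$; this relation is symmetric.
Choose the minimizer with the fewest tight pairs.
The \emph{direction} of a tight pair $(i,j)$ is the initial direction of the segment from $x_i$ to $g_{ij}x_j$.
Suppose that $i$ occurs in a tight pair.
If all tight pairs $(i,j)$ had the same direction, a small move of $x_i$ in that direction would remove them without creating others.
Hence we can select two tight pairs $(i,j)$ with different directions.
Do this for each such $i$.

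Every selected pair $(i,j)$ can be followed by a selected pair $(j,j')$ whose direction differs from that of $(j,i)$.
At most $2n+2$ pairs are selected, so this rule produces a cycle $(i_0,i_1),\ldots,(i_{N-1},i_0)$ with $N\le2n+2$.
Extend it periodically, and join the successive points
\[
x_{i_0},\quad g_{i_0i_1}x_{i_1},\quad g_{i_0i_1}g_{i_1i_2}x_{i_2},\quad\ldots
\]
by segments.
Each segment has length $\lambda$, and the path never backtracks.
It is therefore a geodesic along which $g_{i_0i_1}\cdots g_{i_{N-1}i_0}$ translates by $N\lambda$.
\end{proof}

\begin{theorem}\label{thm:barcode}
Let $G$ be a metric graph with $m$ edges, and let $k\ge1$.
\begin{enumerate}
\item[(a)] The barcode of $\PH_k(G)$ has at most $m^{k+1}5^{k(k+1)/2}$ bars.
For fixed $k$ and rational edge lengths written in binary, it can be computed exactly in polynomial time.
\item[(b)] For a fixed underlying graph, the space of edge lengths splits into finitely many rational polyhedral cones, on each of which the endpoints of the bars are linear functions of the lengths.
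\item[(c)] Every nonzero endpoint equals $\ell/N$, where $\ell$ is the length of a closed geodesic in $G$ and $N\le2k+4$ is a positive integer.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the edges, viewed as intervals, as charts.
For edges $e,e'$, an end $u$ of $e$ and an end $u'$ of $e'$, take the affine function $|x-u|+d(u,u')+|u'-y|$.
When $e=e'$, add the function $|x-y|$.
This is a finite convex atlas, and $\cN$ has at most $m^{n+1}5^{n(n+1)/2}$ simplices of dimension $n$.
The width of an $n$-simplex is the value of a linear program in $n+2$ variables.
Corollary~\ref{cor:finiteatlas} and the standard matrix reduction~\cite{ZC} now give (a).

The simplicial set $\cN$ and the constraint matrices of these programs do not depend on the edge lengths.
The right-hand sides are edge lengths and distances between vertices.
So each width is a homogeneous, rational, piecewise linear function of the lengths.
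Split the space of lengths into relatively open cones on which the widths in dimensions at most $k+1$ are linear and their order, including ties, is constant.
The matrix reduction depends only on this order, which proves (b).

Part (c) follows from Corollary~\ref{cor:npc} and Lemma~\ref{lem:mean} with $n\le k+1$.
\end{proof}

\subsection{Finite complexes for metric graphs}

The simplicial sets used so far can have nondegenerate simplices in every dimension.
To obtain a finite complex, we find an atlas with just one function for each pair of charts.
Call an affine function on a product of two intervals \emph{unit} if both of its partial derivatives are $\pm1$.

\begin{lemma}\label{lem:distance}
The graph $G$ has a subdivision into $m_0\le4m(m+1)$ \emph{basic edges} with the following property.
Let $e$ and $e'$ be edges of any further subdivision.
If $e=e'$, then $d(x,y)=|x-y|$ on $e\times e$.
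Otherwise the restriction of $d$ to $e\times e'$ is either unit affine, or of the form $a-|\psi|$ with $\psi$ unit affine and $a\in\cA$.
\end{lemma}

\begin{proof}
First cut each edge at its midpoint.
The resulting $2m$ \emph{half-edges} are isometrically embedded, and they have at most $2m+1$ endpoints.
For each such endpoint $u$, the restriction of $d(u,\cdot)$ to a half-edge is the minimum of two affine functions with slopes $1$ and $-1$.
It thus has at most one break point.
Cutting at all these break points gives the basic edges.

The claim is clear when $e$ and $e'$ lie in the same half-edge.
Otherwise, let $e$ lie in the half-edge from $u$ to $u'$.
On $e\times e'$ we have $d=\min(A,A')$, where
\[
A=|x-u|+d(u,y)\qquad\text{and}\qquad A'=|x-u'|+d(u',y)
\]
are unit affine, with opposite derivatives in $x$.

Suppose that their derivatives in $y$ agree.
Then shortest paths from $u$ and from $u'$ enter the half-edge containing $e'$ through the same endpoint $v$.
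Hence $d(x,y)=d(x,v)+|v-y|$, which is unit affine.

Suppose that their derivatives in $y$ are opposite.
Then $A+A'$ is a constant $2a$, and $d=a-|\psi|$ with $\psi=(A-A')/2$.
If $\psi$ does not change sign, then $d$ is unit affine.
If it does, then it vanishes at an interior point $(x,y)$.
The shortest paths from $x$ to $y$ through $u$ and through $u'$ leave $x$ in opposite directions and reach $y$ from opposite directions.
They form a closed geodesic of length $2a$, so $a\in\cA$.
\end{proof}

For $0<\varepsilon\le\infty$, cut each basic edge into as few equal pieces of length at most $\varepsilon$ as possible.
The set $E_\varepsilon$ of pieces has at most $m_0+L/\varepsilon$ elements.
For nonempty $S\subseteq E_\varepsilon$, let $\lambda(S)$ be the least diameter of a family consisting of one point from each $e\in S$.
Define
\[
K_\varepsilon(r)=\{S\subseteq E_\varepsilon\mid\lambda(S)<r\},\qquad
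R_\varepsilon=(0,\infty)\setminus\bigcup_{a\in\cA}(a-\varepsilon,a].
\]
Let $\delta(r)$ be the least value of $a-r$ over antipodal scales $a>r$, with $\delta(r)=\infty$ if there are none.

\begin{theorem}\label{thm:finite}
Let $G$ be a metric graph.
\begin{enumerate}
\item[(a)] For $r\in R_\varepsilon$ we have $\vr{G}{r}\simeq K_\varepsilon(r)$, compatibly with the inclusions between these scales.
\item[(b)] For every $r>0$, the complex $\vr{G}{r}$ is homotopy equivalent to a simplicial complex with at most $m_0+L/\delta(r)$ vertices.
\item[(c)] For $k>m_0$, every bar of $\PH_k(G)$ is contained in $\bigcup_{a\in\cA}\bigl(a-\frac{L}{k-m_0},\,a\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take the elements of $E_\varepsilon$ as charts, with the restriction of $d$ as the only function on each product.
Then $\cN(r)=S(K_\varepsilon(r))$.
By Theorem~\ref{thm:model} and Lemma~\ref{lem:distance}, it suffices to check that $\{d<r\}$ is convex on a product where $d=a-|\psi|$.
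If $r>a$, this set is the whole product.
If $r\le a-\varepsilon$, it is $\{\psi>a-r\}\cup\{\psi<r-a\}$.
Since $\psi$ varies by at most $2\varepsilon$, one of these two convex sets is empty.

For (b), put $\varepsilon=\delta(r)$.
If $r\notin\cA$, then $r\in R_\varepsilon$ and we are done.
If $r\in\cA$, convexity can fail only on products where $d=r-|\psi|$.
Let $\widehat G$ be the disjoint union of the pieces.
Define $\widehat d$ on $\widehat G\times\widehat G$ to be $0$ on those products and $d$ on all others.
Theorem~\ref{thm:model} applies to $(\widehat G,\widehat d)$, and shows that its Vietoris--Rips complex is homotopy equivalent to a simplicial complex with vertex set $E_\varepsilon$.

Metric spheres in $G$ are finite.
So we can inductively choose a countable dense set $D$, inside the interiors of the pieces, with no two points at distance exactly $r$.
On $D$, the conditions $d<r$ and $\widehat d<r$ agree.
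Two applications of Lemma~\ref{lem:dense} give $\vr{G}{r}\simeq\vr{D}{r}\simeq\vr{\widehat G}{r}$.

For (c), if $H_k(\vr{G}{r})\neq0$, then (b) forces $k<m_0+L/\delta(r)$.
\end{proof}

\subsection{Metric spaces near a metric graph}

Stability shows that the barcode of a space near $G$ is close to that of $G$, but it allows many short bars.
The next theorem excludes them, in all degrees at once, at all but countably many scales.

\begin{theorem}\label{thm:latschev}
For each metric graph $G$ there is a set $Z\subseteq(0,\infty)$, accumulating only at antipodal scales and only from below, with the following property.
For every $r\notin Z$ there is $\eta_0>0$ such that:
\begin{enumerate}
\item[(a)] $\vr{G}{s}\hookrightarrow\vr{G}{t}$ is a homotopy equivalence whenever $r-\eta_0<s<t<r+\eta_0$;
\item[(b)] $\vr{X}{r}\simeq\vrc{X}{r}\simeq\vr{G}{r}$ for every metric space $X$ with $\dgh(X,G)<\eta_0$.
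\end{enumerate}
\end{theorem}

\begin{proof}
Put $\varepsilon(r)=1/(1+\lfloor1/\delta(r)\rfloor)$, which is less than $\delta(r)$.
Let $Z$ consist of $\cA$ and those $r>0$ that equal $\lambda(S)$ for some $S\subseteq E_{\varepsilon(r)}$.
On a set where $\delta$ is bounded below by a positive number, $\varepsilon(r)$ takes finitely many values, so $Z$ is finite there.
This proves the claim about accumulation.

Fix $r\notin Z$ and $\varepsilon=\varepsilon(r)$.
Choose $0<\mu<r$ so that $[r-\mu,r+\mu]$ lies in $R_\varepsilon$ and contains no value $\lambda(S)$.
Choose $\eta<\mu/21$ so that every piece is longer than $4\eta$, and put $\eta_0=\eta/2$.
Theorem~\ref{thm:finite}(a) gives (a).
By Lemma~\ref{lem:distance} and the proof of Theorem~\ref{thm:finite}(a), each product $e\times e'$ of pieces satisfies one of the following.
\begin{enumerate}
\item[(i)] $d<r-\mu$ throughout.
\item[(ii)] There are one or two unit affine functions whose maximum is at least $d$ throughout, and equals $d$ wherever $d<r+\mu$.
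\end{enumerate}

Let $V$ be either $\vr{X}{r}$ or $\vrc{X}{r}$.
There is a map $\varphi\colon X\to G$ that changes distances by at most $\eta$ and has $\eta$-dense image.
Assign to each $x\in X$ a piece $e(x)$ containing $\varphi(x)$.
Every point of a piece $e$ is within $3\eta$ of some $\varphi(x)$ with $e(x)=e$; to see this, first move the point to distance at least $2\eta$ from both ends of $e$.
If $\sigma\in V$, then $\lambda(e(\sigma))\le r+\eta$, and hence $\lambda(e(\sigma))<r-\mu$.
So $x\mapsto e(x)$ is a simplicial map $V\to K_\varepsilon(r)$.
It remains to show that the preimage of a closed simplex $S$ is contractible.

Choose points $c_e\in e$ for $e\in S$, with all pairwise distances less than $r-\mu$.
For $x$ with $e(x)\in S$, put $h(x)=|\varphi(x)-c_{e(x)}|$.
If $h(x)>10\eta$, choose $x'$ with $e(x')=e(x)$ such that $\varphi(x')$ lies between $\varphi(x)$ and $c_{e(x)}$ and
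\[
3\eta\le h(x)-h(x')\le9\eta.
\]

We claim that $d_X(x',y)<r$ whenever $e(y)\in S$, $d_X(x,y)\le r$ and $h(y)\le h(x)$.
Consider the product $e(x)\times e(y)$.
In case (i) the claim is immediate.
In case (ii), let $A$ be one of the affine functions.
Then $A(\varphi(x),\varphi(y))\le r+\eta$ and $A(c_{e(x)},c_{e(y)})<r-\mu$.
If moving $\varphi(x)$ toward $c_{e(x)}$ decreases $A$, then $A(\varphi(x'),\varphi(y))\le r-2\eta$.
If it increases $A$, then
\[
A(\varphi(x'),\varphi(y))\le A(c_{e(x)},c_{e(y)})-h(x')+h(y)<r-\mu+9\eta<r-2\eta.
\]
Thus $d(\varphi(x'),\varphi(y))\le r-2\eta$, and the claim follows.

Any nonempty finite set of vertices of the preimage lies in a finite set $W$ that is closed under $x\mapsto x'$.
Delete the points of $W$ with $h>10\eta$ in order of decreasing $h$.
By the claim, each $x$ is dominated by $x'$ when it is deleted.
The remaining points have pairwise distances less than $r-\mu+21\eta<r$, so they span a simplex.
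Hence the subcomplex induced on $W$ is contractible.
The preimage is nonempty, so it is contractible too.
\end{proof}

\section{Applicability to certain families of graphs}\label{sec:families}

We first consider graphs with integer edge lengths.
These include the cube and the circular ladders of~\cite{Gluings}.
For a circle of length $2a$, the positive endpoints of bars are the numbers $a-a/(2l+1)$.
The same pattern holds in general, and a single finite sample determines the exact barcode in a given degree.

\begin{corollary}\label{cor:integer}
Suppose that $G$ has integer edge lengths.
Let $k\ge1$ and $N_k=2k+4$.
\begin{enumerate}
\item[(a)] If $k\ge2m_0+2$, then every endpoint of a bar of $\PH_k(G)$ has the form $a-\frac{c}{2N}$, with $a\in\cA$ and integers $0\le c\le12L$ and $1\le N\le N_k$.
So the endpoints in all degrees together lie in a finite set and finitely many harmonic progressions.
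\item[(b)] Let $X$ be a finite metric space with $\dgh(X,G)<1/(8N_k^2)$.
Discard the bars of $\PH_k(X)$ of length at most $1/(2N_k^2)$, and round the remaining endpoints to the nearest fractions with denominator at most $N_k$.
The result is the barcode of $\PH_k(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:barcode}(c), an endpoint is a fraction $t$ with denominator $N\le N_k$.
In (a), Theorem~\ref{thm:finite}(c) gives $a\in\cA$ with $0\le a-t\le L/(k-m_0)$.
Since $2a$ is an integer, so is $c=2N(a-t)$, and $c\le2N_kL/(k-m_0)\le12L$.
In (b), distinct fractions with denominator at most $N_k$ differ by at least $1/N_k^2$, while the bottleneck distance between the two barcodes is less than $1/(4N_k^2)$.
\end{proof}

Theorem~\ref{thm:finite}(b) bounds the total Betti number of $\vr{G}{r}$ by $2^{m_0+L/\delta(r)}$.
Exponential growth in $1/\delta(r)$ does occur, as the next result shows.
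In contrast, the graphs of~\cite[Section~4]{Gluings} carry at most one sphere for each independent cycle.

\begin{proposition}\label{prop:bipartite}
Let $K_{p,q}$ be the complete bipartite graph with unit edges, where $p,q\ge2$.
For every integer $n\ge2$, the complex $\vr{K_{p,q}}{2-\frac1n}$ is homotopy equivalent to a wedge of $((p-1)(q-1))^n$ spheres of dimension $2n-1$.
\end{proposition}

\begin{proof}
Let $P$ and $Q$ be the two vertex classes.
Rescale the edges to length $2n$, so that the scale becomes $4n-2$.
A point inside an edge has a \emph{label} $(i,j)\in P\times Q$ and a \emph{height}, its distance from $i$.
Labels with the same $i$ form a \emph{row}, and labels with the same $j$ form a \emph{column}.
Two points of heights $s$ and $t$ with different labels are at distance $s+t$ if they share a row, $4n-s-t$ if they share a column, and $4n-|s-t|$ otherwise.
So they are nonadjacent exactly when
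\begin{enumerate}
\item[(1)] they share a row and $s+t\ge4n-2$, or
\item[(2)] they share a column and $s+t\le2$, or
\item[(3)] they share neither and $|s-t|\le2$.
\end{enumerate}
Points with the same label are adjacent.

For $0\le b\le n$, let \emph{layer $b$} consist of the points with height in $(2b-1,2b+1)\cap(0,2n)$.
By Lemma~\ref{lem:dense} we may replace our complex by the subcomplex $V$ induced on the union of the layers.
In a simplex of $V$, the labels in any one layer lie in a row or a column.
In layer $0$ they lie in a row, and in layer $n$ they lie in a column.
Let $J_0$ be the complex on $P\times Q$ whose facets are the rows, and $J_n$ the one whose facets are the columns.
For $0<b<n$, let $J_b$ have both kinds of facets.
Recording labels and layers gives a simplicial map $V\to J=J_0*\cdots*J_n$.
By the nerve lemma, $J_0\simeq P$, $J_n\simeq Q$, and $J_b\simeq K_{p,q}=P*Q$ for $0<b<n$.
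So $J\simeq(P*Q)^{*n}$, which is the stated wedge.

Cover $J$ by its facets and $V$ by their preimages.
The two covers have the same nerve.
It suffices to show that the preimage of a nonempty intersection $R_0*\cdots*R_n$ of facets is contractible.
Here $R_0$ is a row or empty, $R_n$ is a column or empty, and every other $R_b$ is a row, a column, a single label, or empty.

We find $b<n$ and a label $z\in R_b$ that shares a column with every label in $R_{b+1}$.
If no $R_b$ is empty, let $b$ be the last index such that $R_0,\ldots,R_b$ are all rows.
Then $R_{b+1}$ lies in a column, and we let $z$ be the label where this column meets $R_b$.
Otherwise some nonempty $R_b$ is next to an empty one.
After exchanging $P$ and $Q$ if necessary, $R_{b+1}$ is empty, and any $z\in R_b$ will do.

Let $W$ be a finite set of vertices of the preimage.
Take the point with label $z$ and height $2b+1-\eta$, for small $\eta>0$.
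We check that it is adjacent to each point of $W$.
Case (1) fails because $s+t<4n-2$, unless the other point is in layer $b+1$, where it shares the column of $z$.
Case (2) fails because $s+t>2$, unless both points are in layer $0$, where they share a row.
Case (3) fails in layers $b$ and $b+1$ by the choice of $z$, and in the other layers because $|s-t|>2$.
So every finite subcomplex of the preimage lies in a cone.
\end{proof}

\begin{remark}
No description by wedges of spheres can hold for all graphs.
Every closed connected Riemannian manifold is a Gromov--Hausdorff limit of finite metric graphs~\cite[Section~7.5]{BBI}.
By Latschev's theorem~\cite{Latschev}, it is therefore homotopy equivalent to some $\vr{G}{r}$.
\end{remark}

\section{Tori with the $\ell^p$ metric}\label{sec:tori}

With the supremum metric, the complex of a product is homotopy equivalent to the product of the complexes~\cite[Proposition~10.2]{AA}.
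Theorem~\ref{thm:bar} also handles other product metrics.
For $1\le p<\infty$, let $\T^n_p$ be $\R^n/\Z^n$ with the $\ell^p$ metric, and put
\[
\rho_p=\frac{1}{1+2^{1-1/p}}.
\]
Thus $\rho_1=\frac12$, and $\rho_2=\sqrt2-1>\frac25$.

\begin{theorem}\label{thm:torus}
Suppose that $r\le\rho_p$ and $\frac{l}{2l+1}<r\le\frac{l+1}{2l+3}$.
Then $\vr{\T^n_p}{r}$ is homotopy equivalent to the subspace of $(S^{2l+1})^n$ consisting of the points with at most one coordinate outside a fixed great circle.
In particular, for $l\ge1$,
\[
\vr{\T^2_p}{r}\simeq S^3\vee S^{2l+1}\vee S^{2l+1}\vee S^{2l+2}\vee S^{2l+2}.
\]
Moreover, $\vr{\T^2_1}{\frac12}\simeq S^3$.
\end{theorem}

\begin{proof}
We first show that, for all $r\le\rho_p$,
\begin{equation}\label{eq:union}
B_r\Z^n=\bigcup_{\alpha=1}^n B\Z\times\cdots\times B_r\Z\times\cdots\times B\Z,
\end{equation}
where $B_r\Z$ is the $\alpha$-th factor.
If all coordinates of a family $g$ except the $\alpha$-th are flat, then $\lambda(g)$ is the width of that coordinate.
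So it suffices to show that a simplex $g$ of $B_r\Z^n$ has at most one coordinate that is not flat.

Choose points with $\|x_i-x_j-g_{ij}\|_p<r$.
Each sum $g_{ij}+g_{jk}+g_{ki}$ is an integer vector of norm less than $3\rho_p\le2^{1/p}$.
It is therefore $0$ or $\pm e_\alpha$ for some standard basis vector $e_\alpha$.
In the second case, give the triangle $ijk$ the \emph{color} $\alpha$.
The signed sums over the four faces of a tetrahedron cancel, so no tetrahedron has exactly one face of a given color.

Suppose that two colors $\alpha\ne\beta$ occur.
Choose a triangle of each color so that the two share as many vertices as possible.
They are not disjoint, since adding a vertex of the second triangle to the first gives a tetrahedron with another face of color $\alpha$.
Suppose that they share only one vertex, and call them $012$ and $034$.
By maximality, the tetrahedron $0123$ can have a second face of color $\alpha$ only at $123$.
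Likewise $134$ has color $\beta$.
These two triangles share an edge, a contradiction.

Hence some tetrahedron has two faces of each color.
Relabel it so that $012$ and $013$ have color $\alpha$, while $023$ and $123$ have color $\beta$.
Translating the $x_i$ by lattice vectors, we can arrange that $g_{02}=g_{12}=g_{03}=0$.
Then $g_{01}=\pm e_\alpha$ and $g_{23}=\pm e_\beta$.
Also $g_{13}$ is a multiple of both $e_\alpha$ and $e_\beta$, so it is zero.
Thus $x_0$ and $x_1$ differ by more than $1-r$ in coordinate $\alpha$, and $x_2$ and $x_3$ differ by more than $1-r$ in coordinate $\beta$.
By convexity of $|t|^p$, each of these two coordinates contributes at least $4\bigl(\frac{1-r}{2}\bigr)^p$ to the sum in
\[
4r^p>\sum_{i\in\{0,1\}}\sum_{j\in\{2,3\}}\|x_i-x_j\|_p^p\ge8\Bigl(\frac{1-r}{2}\Bigr)^p.
\]
This says that $r>\rho_p$, a contradiction.
So \eqref{eq:union} holds.

By Theorem~\ref{thm:bar} and \eqref{eq:circle}, $B_r\Z\simeq S^{2l+1}$.
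For $l=0$ the sums over triangles vanish, so $B_r\Z=B\Z$.
For $l\ge1$ the inclusion of $B\Z\simeq S^1$ is null-homotopic.
In both cases the CW pair $(B_r\Z,B\Z)$ is homotopy equivalent to $(S^{2l+1},S^1)$, which proves the first statement.

For $l\ge1$ this pair is also equivalent to $(D^2\vee S^{2l+1},S^1)$.
When $n=2$, the union \eqref{eq:union} is then the sphere $S^3=(D^2\times S^1)\cup(S^1\times D^2)$ with two copies of $S^{2l+1}\times S^1$ attached along circles $\{*\}\times S^1$.
These circles are null-homotopic in $S^3$.
So each copy contributes a wedge summand $(S^{2l+1}\times S^1)/(\{*\}\times S^1)\simeq S^{2l+1}\vee S^{2l+2}$.

Finally, $B_{1/2}\Z$ is an increasing union of spaces whose connectivity tends to infinity, so it is contractible.
For $p=1$ and $r=\frac12$, the union is therefore $S^3$.
\end{proof}

\begin{remark}
Machine computations for $\ell^1$ torus grids in~\cite{Torus} give Betti numbers $\beta_3=3$ and $\beta_4=2$ at several scales between $\frac13$ and $\frac25$, in agreement with the theorem.
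That paper conjectures that infinitely many grid complexes are $3$-spheres, formed from two solid tori.
Theorem~\ref{thm:torus} confirms this picture for the continuous torus at scale $\frac12$.
It does not prove the conjecture for grids.
\end{remark}

\section{Discussion}\label{sec:discussion}

For a finite metric graph, the homotopy type at any one scale and the barcode in any one degree are now given by explicit finite complexes.
Several questions remain.

\para{Closed formulas.}
Our description of a general graph is a model, and we have not extracted from it a list of homotopy types for circular ladders, as requested in~\cite{Gluings}.
We also do not know whether the homotopy type in Proposition~\ref{prop:bipartite} persists on the whole interval $\bigl(\frac{4n-4}{2n-1},\frac{4n}{2n+1}\bigr]$, as it does for the circle $K_{2,2}$.
More generally, for a graph with integer edge lengths, do the Betti numbers along the progressions of Corollary~\ref{cor:integer} satisfy linear recurrences?

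\para{Higher-dimensional spaces.}
For polyhedra and nonpositively curved spaces, we obtain finiteness one degree at a time.
The passage to a finite complex in Theorem~\ref{thm:finite} relies on Lemma~\ref{lem:distance}, which is special to graphs.
Does the Vietoris--Rips complex of a flat torus or a closed hyperbolic surface have finite homotopy type at every scale?

\para{\v{C}ech complexes.}
Lemma~\ref{lem:choose} uses the fact that Vietoris--Rips complexes are determined by their edges.
A model for \v{C}ech complexes would also have to record a center for each simplex, and we have not pursued this.

\end{document}
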